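\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\T{\mathcal T}
\def\e{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Stationary harmonic functions in higher dimensions]{Regularity and irregularity of stationary harmonic functions with measure Laplacian in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

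\begin{document}

\begin{abstract}
We consider functions $h\in H^1(\Omega)$, $\Omega\subset\R^n$, which are critical for the Dirichlet energy under inner variations and whose Laplacian is a Radon measure. For $n=2$, Rodiac proved that they are locally obtained by folding a (possibly two-valued) harmonic function along its zero set. We extend his description of regular points to all dimensions, under a condition which is necessary and sufficient. We then show that for $n\geq3$ there is no unconditional version of his results: $h$ can fail to be H\"older continuous, or $W^{1,q}$ for any $q>2$, near every point of $\supp\Delta h$, and this support need not lie locally in a proper analytic set.
\end{abstract}

\keywords{Stationary harmonic functions, Radon measure, inner variations, convex integration}
\maketitle

\section{Introduction and main results}

The limiting vorticities of Ginzburg--Landau theory satisfy an equilibrium condition, expressed by the conservation of a stress-energy tensor \cite{SS}. This condition makes sense in every dimension, where it says that an electric charge feels no force from the electrostatic field. Let $\Omega$ be an open subset of $\R^n$, $n\geq2$.

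\begin{definition}
A function $h\in H^1_{loc}(\Omega)$ is \emph{stationary harmonic} if the tensor $T_h=\nabla h\otimes\nabla h-\frac12|\nabla h|^2I$ has zero distributional divergence.
\end{definition}

We study the pairs $(h,\mu)$ such that
\begin{equation}\label{hyp}
h\text{ is stationary harmonic and }\mu=\Delta h\text{ is a signed Radon measure in }\Omega.
\end{equation}
The basic example is $h=|H|$ with $H$ harmonic. For $n=2$, Rodiac \cite{R16} showed that this is essentially the only one. Near a point $x_0\in\supp\mu$ with $|\nabla h|(x_0)\neq0$ one has $h-h(x_0)=\pm|H|$. Near the other points of $\supp\mu$ one has $|h-h(x_0)|=|H|$, where $H$ may be two-valued. Thus $\supp\mu$ is locally a finite union of smooth curves on which $h$ is constant. His proof starts from the fact that $(\partial_zh)^2$ is holomorphic. For related planar results, see \cite{R19,IKO,DHN}.

For $n\geq3$, the results known to us assume some continuity of $h$, and either that $h$ is harmonic outside one level set \cite{TT,Res} or that $h\in C^1$ \cite{Res}. Restrepo \cite[Section 1.1]{Res} records as open the question whether stationarity by itself gives regularity in these dimensions.

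Our first result extends \cite[Theorem 1.1]{R16} to every dimension.

\begin{thm}\label{thm1}
Let $(h,\mu)$ satisfy \eqref{hyp} and let $x_0\in\supp\mu$. Assume that near $x_0$ the function $h$ is Lipschitz and $|\partial_eh|\geq c>0$ a.e., for some unit vector $e$. Then there are a neighborhood $V$ of $x_0$ and a harmonic function $H$ without critical points in $V$ such that
\[
h-h(x_0)=|H|\ \text{ in }V\quad\text{or}\quad h-h(x_0)=-|H|\ \text{ in }V .
\]
In particular $\supp\mu\cap V=\{H=0\}$.
\end{thm}

The assumption is clearly necessary for the conclusion. It holds if $\nabla h\otimes\nabla h$ is continuous and nonzero at $x_0$. When $n=2$ this matrix is always continuous, being a continuous function of $(\partial_zh)^2$.

\begin{corollary}\label{cor}
Let $(h,\mu)$ satisfy \eqref{hyp}, with $\nabla h\otimes\nabla h$ continuous. Then $\Sigma=\supp\mu\cap\{|\nabla h|>0\}$ is an analytic hypersurface and $\mu=\pm2|\nabla h|\,\H^{n-1}\lfloor\Sigma$. The sign and the function $h$ are locally constant on $\Sigma$.
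\end{corollary}

It is natural to hope that \eqref{hyp} alone is enough, as it is in the plane. Our main results show that this is false, both for the function and for the support.

\begin{thm}\label{thm2}
For every $n\geq3$ there is a pair $(h,\mu)$ satisfying \eqref{hyp} in $\R^n$ such that:
\begin{itemize}
\item[1)] $\supp\mu$ is a hyperplane $\Pi$, and $\mu$ has a locally integrable density with respect to $\H^{n-1}\lfloor\Pi$;
\item[2)] for every ball $B$ centered on $\Pi$, $h\notin W^{1,q}(B)$ for all $q>2$ and $h\notin C^{0,\gamma}(B)$ for all $\gamma>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
For every $n\geq3$ there is a pair $(h,\mu)$ satisfying \eqref{hyp} in $\R^n$ such that, for every ball $B$ centered at $0$, the only real-analytic function in $B$ vanishing on $\supp\mu\cap B$ is zero.
\end{thm}

\noindent\textbf{Remark:} Theorem \ref{thm2} answers negatively the question recorded in \cite{Res}, even when $\Delta h$ is a measure. Our examples are not Lipschitz and their measures change sign. We do not know whether the conclusion of Corollary \ref{cor} holds for all Lipschitz solutions of \eqref{hyp}, or for all solutions with $\mu\geq0$.

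\medskip
The examples are obtained by convex integration, in the tradition of \cite{Nash,DS}, with concentrated building blocks as in \cite{BV}. On the plane $\Pi\subset\R^3$ we solve a weak form of $(-\Delta)^{1/2}u\,\nabla u=0$. This is related to the SQG equation, treated by convex integration in \cite{CKL,BJN}, but here no pressure is available. Three other ideas are borrowed. Corrections of harmonic gradients measured in $L^p$, $p<1$, go back to Wolff and Bourgain \cite{Wolff,BW}. The description of trusses by polyhedral Airy functions is classical, see \cite{Milton}. The core of our building block is the Peierls dislocation profile \cite{Peierls}, whose energy is logarithmic like that of a vortex line.

Section 2 contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor}. In Section 3 we define subsolutions and state the iteration step, which is proved in Sections 4--6. Theorems \ref{thm2} and \ref{thm3} are deduced in Section 7. Three elementary lemmas are proved in the Appendix.

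\section{Local behavior near a nondegenerate point}

\begin{lemma}\label{elliptic}
A Lipschitz stationary harmonic function $H$ with $\partial_eH\geq c>0$ is harmonic.
\end{lemma}

\begin{proof}
We have $\dive\mathcal A(\nabla H)=0$ with $\mathcal A(p)=(p\cdot e)p-\frac12|p|^2e$, and $D\mathcal A(p)\xi\cdot\xi=(p\cdot e)|\xi|^2$. So the difference quotients of $H$ solve uniformly elliptic equations. By the De Giorgi--Nash and Schauder theorems \cite{GT}, $H$ is smooth. Then $0=\dive T_H=\Delta H\,\nabla H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We work in a small ball around $x_0$. Following \cite{R16}, we first show that $\theta=\operatorname{sign}\partial_eh$ has bounded variation. Put $h_a=h(\cdot+a)-h$ and test $\Delta h_a$ with $\varphi^2h_a$, where $\varphi$ is a cut-off function. Since $|h_a|\leq C|a|$, we get $\int\varphi^2|\nabla h_a|^2\leq C|a|$. As $|\theta(\cdot+a)-\theta|\leq C|\nabla h_a|^2$, it follows that $\theta\in BV_{loc}$. Thus $D\theta=2\nu\,\H^{n-1}\lfloor J$ with $J$ rectifiable.

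We claim that the tangential gradient $\nabla^Jh$ vanishes a.e. on $J$. At a.e. $x\in J$ it exists, the blow-up of $\theta$ is $\operatorname{sign}(y\cdot\nu)$, and $|\mu|(B_r(x))=O(r^{n-1})$, see \cite[Chapters 2 and 3]{AFP}. A subsequence of $(h(x+ry)-h(x))/r$ converges locally uniformly to a function $h_\infty$. The convergence is strong in $H^1_{loc}$ because the Laplacians have locally bounded mass, so $h_\infty$ is stationary. By Lemma \ref{elliptic} it is harmonic on both sides of $\nu^\perp$. It is Lipschitz, and linear on $\nu^\perp$, hence linear on each side by reflection and Liouville's theorem. The two gradients differ, so $\partial_\nu h_\infty$ jumps. The tangential part $\partial_\nu h_\infty\,\nabla^Jh(x)$ of $T_{h_\infty}\nu$ does not jump. This proves the claim.

If $h^\e$ is a mollification of $h$, then
\[
\partial_i(\theta\partial_jh^\e)-\partial_j(\theta\partial_ih^\e)=2(\nu_i\partial_jh^\e-\nu_j\partial_ih^\e)\,\H^{n-1}\lfloor J .
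\]
The right side involves only $\nabla^Jh^\e$, which converges weakly-$*$ to $\nabla^Jh=0$ (cover $J$ by $C^1$ hypersurfaces). Hence $\theta\nabla h=\nabla H$ for some $H$. Since $T_H=T_h$, Lemma \ref{elliptic} shows that $H$ is harmonic. Taking $H$ as a local coordinate, we find $h=\phi(H)$ with $\phi'=\pm1$ of bounded variation. So $\phi$ has finitely many corners, and one of them is at $H(x_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm1} we only have to show that $\mu$ does not charge $\{u=0\}$, where $u=|\nabla h|$. The function $u\geq0$ is continuous, and it is smooth and subharmonic where it is positive. So it is subharmonic and belongs to $H^1_{loc}$. Let $\beta$ be smooth, with $\beta=0$ on $[0,1]$ and $\beta=1$ on $[2,\infty)$. Then
\[
\big|\dive\big(\beta(u/\e)\nabla h\big)-\beta(u/\e)\mu\big|\leq C|\nabla u|\mathbf 1_{\{\e<u<2\e\}},
\]
and letting $\e\to0$ gives $\mu=\mu\lfloor\{u>0\}$.
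\end{proof}

\section{Subsolutions and the iteration step}

Adding dummy variables preserves \eqref{hyp}, so from now on $n=3$. We write $X=(x,t)\in\R^2\times\R$ and identify $x$ with $(x,0)$. All constructions are $\Z^2$-periodic in $x$. Global integrals and norms are taken over one period, with $t>0$. The letters $C,c$ denote positive absolute constants, and only derivatives of bounded order are used.

For $h$ harmonic in $\{t>0\}$ with $\nabla h\in L^2$ we set
\[
S[h](x)=\int_0^\infty\Big(\tfrac12|\nabla h|^2I_2-\nabla_xh\otimes\nabla_xh\Big)(x,t)\,dt,\qquad
\|h\|_*=\int\sup_{t>0}|\nabla h(x,t)|\,dx .
\]
Note that $\tr S[h]=\int_0^\infty(\partial_th)^2dt$. Where $h$ is smooth up to $t=0$, integrating $\dive T_h=0$ in $t$ gives
\[
\dive S[h]=F[h]:=-\partial_th\,\nabla_xh\big|_{t=0}.
\]

\begin{lemma}\label{reflect}
If $\dive S[h]=0$ in $\mathcal D'(\R^2)$ and $\|h\|_*<\infty$, then $h(x,|t|)$ is stationary harmonic in $\R^3$, and its Laplacian is a locally integrable density on $\{t=0\}$.
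\end{lemma}

\begin{proof}
By symmetry it suffices to show $\int_{t>0}T_h:DY=0$ for test fields $Y$ tangent to the plane. The field $Y(x,0)$ contributes zero because $\dive S[h]=0$. The field $Y(x,t)-Y(x,0)$ is bounded and $O(t)$, so it can be cut off near $t=0$ and $t=\infty$, and it contributes zero because $h$ is harmonic. Finally $\partial_th(\cdot,t)$ is dominated, hence has a weak $L^1$ limit along a sequence $t\to0$. Twice this limit is the density.
\end{proof}

We shall solve $\dive(S[h]+V)=0$ with $V$ positive definite, and let $V$ tend to zero. Since the length scales involved vary enormously from point to point, we need weights.

A \emph{scale} is a $1$-Lipschitz function $\rho:\R^2\to[0,1]$ such that $U=\{\rho>0\}$ has full measure. We put
\[
\rho(X)=t+\rho(x),\qquad D_\rho=\{X:\rho(X)>0\},\qquad \jb X_z=1+\frac{|X-z|}{\rho(z)}\quad(z\in U).
\]
For $a\leq\frac13$, the \emph{Whitney squares of $a\rho$} are the maximal dyadic squares $Q$ with side $\ell_Q\leq a\inf_Q\rho$. They tile $U$ and satisfy $\ell_Q\geq\frac a3\inf_Q\rho$. We denote their centers by $x_Q$.

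\begin{definition}
Let $h$ be harmonic in $D_\rho$ and let $f:U\to(0,\infty)$ be continuous. Set
\[
v=f\rho,\qquad g=f\rho^{3/2},\qquad E=|\nabla h|+\sqrt f\qquad\text{on }U.
\]
We say that $(\rho,f)$ is an \emph{$A$-gauge} for $h$, $A\geq2$, if for all $x,z\in U$ and $X\in D_\rho$
\begin{align}
g(z)&\leq A\jb x_z^2\,g(x),\tag{G1}\\
\rho(x)\sqrt{f(x)}&\leq A\jb x_z^2\,\rho(z)E(z),\tag{G2}\\
\rho(X)|\nabla h(X)|&\leq A\jb X_z^2\,\rho(z)E(z).\tag{G3}
\end{align}
The \emph{tail} of the gauge is $\displaystyle\T(X)=\int_{\R^2}\frac{f(z)}{E(z)}\jb X_z^{-10}\frac{dz}{\rho(z)^2}$.
\end{definition}

Indices and primes on $\rho$ and $f$ carry over to $U,v,g,E,\jb\cdot$. If $\rho'\leq\rho$ and $0<a\leq1$, then
\begin{equation}\label{far}
\jb X_z\leq\frac2a\,\frac{\rho'(z)}{\rho(z)}\jb X'_z\qquad\text{whenever }|X-z|\geq a\rho(z).
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{gauge}
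Let $(\rho,f)$ be an $A$-gauge for $h$. The following hold with implicit constants $A^C$.
\begin{itemize}
\item[1)] On $B(z,\rho(z)/2)$ we have $f\approx f(z)$, $E\approx E(z)$ and $|\nabla^jh|\lesssim E(z)\rho(z)^{1-j}$.
\item[2)] The pairs $(\rho/K,f)$, for $K\geq1$, and $(\rho',f(\rho/\rho')^{3/2})$, for any scale $\rho'\leq\rho$, are $A^C$-gauges for $h$.
\item[3)] For $x,z\in U$, $X=(x,t)$ and $j\geq1$,
\begin{align}
\T(x',t)&\lesssim\sqrt{g(x)}\,\rho(X)^{-3/4}&&\text{if }|x'-x|\leq3t,\label{T1}\\
\big(\rho(X)^{j-1}|\nabla^jh(X)|+\T(X)\big)\T(X)&\lesssim g(x)\rho(X)^{-3/2}&&\text{if }t\geq0,\label{T2}\\
\rho(X)\T(X)&\lesssim\jb X_z^2\rho(z)E(z)&&\text{in }D_\rho.\label{T3}
\end{align}
\end{itemize}
\end{lemma}

The integral over $t>0$ of the right side of \eqref{T2} is $2v(x)$. So a perturbation whose gradient is small compared with $\T$ changes $S[h]$ by an amount which is small compared with $v$.

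\begin{lemma}\label{newton}
Let $z\in U$, $\ell=\rho(z)$ and $|\phi|\leq\ell^{-1}k\jb\cdot_z^{-20}$ on $\R^3$, for some function $k\geq0$. Put
\[
k^*(X)=\frac1\ell\int_{B(X,\ell)}\frac{k(Y)}{|X-Y|^2}\,dY+\sup_{X'}\frac1{\ell^3}\int_{B(X',\ell)}k ,
\]
and assume that the supremum is finite. Then $\Delta Z=\phi$ has a solution in $D_\rho$ with $|\nabla Z|\leq Ck^*\jb\cdot_z^{-10}$.
\end{lemma}

We shall sum such corrections over periodic families of points $z_i$ for which the discs $B(z_i,\rho(z_i)/2)$ have overlap at most $M$. By Lemma \ref{gauge},
\begin{equation}\label{sum}
\sum_i\frac{f(z_i)}{E(z_i)}\jb X_{z_i}^{-10}\leq MA^C\,\T(X).
\end{equation}
The series converges locally uniformly in $D_\rho$, and it is $O(t^{-8})$ as $t\to\infty$ if $\sqrt f\in L^1$. So a sum of gradients bounded in this way is the gradient of a periodic function vanishing at $t=\infty$. Sums of corrections are understood in this sense.

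In the next definition $N\geq1$ is an absolute constant, fixed at the end of Section 6. The \emph{condition number} of a positive definite matrix is the ratio of its extreme eigenvalues.

\begin{definition}
A triple $(h,V,\rho)$ is a \emph{$\kappa$-subsolution} if $\rho$ is a scale, $h$ is harmonic in $D_\rho$, $V\in C^2(U)$ is a symmetric $2\times2$ matrix field and, with $f=\tr V/\rho$ (so that $v=\tr V$):
\begin{itemize}
\item[1)] $\nabla h\in L^2$, $v\in L^1$, $\sqrt f\in L^1$, and $\dive(S[h]+V)=0$ in $\mathcal D'(\R^2)$;
\item[2)] $V$ is positive definite with condition number at most $\kappa$;
\item[3)] $(\rho,f)$ is a $\kappa^N$-gauge for $h$, and $|\nabla^jV|\leq\kappa^Nv\rho^{-j}$ for $j=1,2$.
\end{itemize}
\end{definition}

\begin{proposition}\label{step}
Let $\kappa$ be larger than an absolute constant and let $(h,V,\rho)$ be a $\kappa$-subsolution. There is a $C\kappa$-subsolution $(h',V',\rho')$, with $\rho'\leq\rho/2$ and $h'-h\to0$ as $t\to\infty$, such that:
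\begin{itemize}
\item[1)] $\int\sqrt{f'}\leq\kappa^{-1}\int\sqrt f$ and $\int v'\leq\kappa^{-1}\int v$.
\item[2)] $\|h'-h\|_*\leq\kappa^C\int\sqrt f$ and $\|\nabla(h'-h)\|_{L^2}^2\leq\kappa^C\int v$.
\item[3)] If $Q_0$ is a dyadic square of side at least $\frac19\inf_{Q_0}\rho$, then $\tr(S[h']+V')$ and $\tr(S[h]+V)$ have the same integral over $Q_0$, and $v'\notin L^q(Q_0)$ for all $q>1$.
\item[4)] If $x\in U$ lies on the boundary of a dyadic square of side at least $\rho(x)$, then $x\in U'$, $g'(x)\leq g(x)$, and
\[
|\nabla(h'-h)(x',t)|\leq\kappa^{-1}\sqrt{g(x)}\,t^{-3/4}\qquad\text{for }|x'-x|\leq3t.
\]
\end{itemize}
\end{proposition}

\noindent\textbf{Idea of the proof:} The quantity $\int\sqrt f$ measures how much mass must be added to $\Delta h$ in order to remove $V$. We first make it small by concentrating the force $F[h]=-\dive V$ on thin strips. Most of $V$ is then divergence-free, and we replace this part by a truss, that is, a stress carried by segments. Finally a bar carrying a load $m$ is replaced by a vortex line of strength $b$, core radius $\e$ and outer radius $R$, with $b^2\log(R/\e)\approx m$. Per unit length, the line contributes only $b$ to the new $\int\sqrt f$, however large $m$ is. Its core must be held in place by the ambient field, which is possible only if the bar is not parallel to $\nabla h$. This makes $\kappa$ grow geometrically. That growth is harmless because each step loses only a fixed power of $\kappa$ in 2), while the gains in 1) accumulate.

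\section{First step: concentration of the force}

\begin{lemma}\label{first}
Let $(h,V,\rho)$ be a $\kappa$-subsolution and $0<\eta\leq\kappa^{-N}$. There are $h_1$, $V_1$, a scale $\rho_1=\rho/K_1$ with $K_1\geq2$, and a $C$-gauge $(\rho_1,f_1)$ for $h_1$, such that $S[h_1]+V_1=S[h]+V$, the matrix $V_1$ is positive definite with condition number at most $2\kappa$, and
\begin{gather}
|F[h_1]|\leq f_1,\qquad \rho_1|\nabla^2V_1|\leq f_1,\qquad \rho_1|\nabla V_1|\leq\tr V_1,\label{A1}\\
\eta^C\tr V_1\leq f_1\rho_1\leq\eta\tr V_1\leq2\eta v,\label{A2}\\
\int\sqrt{f_1}\leq2\sqrt\eta\int\sqrt f,\qquad\|h_1-h\|_*\leq\eta^{-C}\int\sqrt f,\qquad\|\nabla(h_1-h)\|^2_{L^2}\leq\int v,\label{A3}\\
|\nabla(h_1-h)(x',t)|\leq\eta\sqrt{g(x)}\,t^{-3/4}\qquad(x\in U,\ |x'-x|\leq3t).\label{A4}
\end{gather}
The constants $C$ do not depend on $N$.
\end{lemma}

\begin{proof}
Put $A=\kappa^N\leq\eta^{-1}$. We choose successively $\delta^{-1}$, $K$ and $K_1$ as large absolute powers of $\eta^{-1}$. Until $K_1$ appears, $\T$ and $\jb\cdot$ refer to the gauge $(\rho/K,f)$. Since $F[h]=-\dive V$, we have $|F[h]|+\rho|\nabla F[h]|\leq CAf$.

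Let $Q$ be a Whitney square of $\rho/(3K)$. Let $e$ be a unit vector such that $\nabla_xh(x_Q)$ is a multiple of $e$, and set $y=e\cdot x$,
\[
\zeta=(\partial_yh-i\partial_th)(x_Q),\qquad B=\im\zeta^2 .
\]
Then $F[h](x_Q)=\frac12Be$. If $B=0$ we put $w_Q=0$. Otherwise define, for $|\omega|<1$,
\[
\mathcal Z(\omega)=\Big(\zeta^2+\frac{2iB\omega}{1-\omega}\Big)^{1/2},\qquad\mathcal Z(0)=\zeta .
\]
Since $\im\mathcal Z^2=B\re\frac{1+\omega}{1-\omega}$ does not vanish, $\mathcal Z$ is holomorphic and stays in the quadrant of $\zeta$. Hence $|\mathcal Z+\zeta|\geq|\zeta|$. As $|B|\leq\min(|\zeta|^2,CAf)$, we get
\[
|\mathcal Z(\omega)-\zeta|\leq CA\,\frac fE(x_Q)\,\frac{|\omega|}{1-|\omega|}.
\]
Take $\lambda=K/\ell_Q$ and $\omega=e^{i\lambda(y+it)-\delta}$. Let $w_Q(y,t)$ be the harmonic function which vanishes at $t=\infty$ and satisfies $\partial_yw_Q-i\partial_tw_Q=\mathcal Z(\omega)-\zeta$. Then
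\[
|\nabla w_Q|+\lambda|w_Q|\leq CA\delta^{-1}\tfrac fE(x_Q)\,e^{-\lambda|t|}\qquad\text{for }t\geq-\delta/(2\lambda).
\]
This range contains the part of $D=D_{\rho/K^3}$ with $x\in Q$.

Let $\chi_Q\in C_c^\infty(Q)$ be a standard cut-off function, equal to $1$ at distance more than $\delta^2\ell_Q$ from $\partial Q$. We apply Lemma \ref{newton} to $\phi=\mathbf 1_D\Delta(\chi_Qw_Q)$, with $k=\delta^{-C}\frac fE(x_Q)e^{-\lambda|t|/2}$. Here $k^*\leq\delta^{-C}K^{-1/2}\frac fE(x_Q)$. If $Z_Q$ is the solution, then $W=\sum_Q(\chi_Qw_Q-Z_Q)$ is harmonic in $D$, and by \eqref{sum}
\begin{equation}\label{WA}
\sum_Q|\nabla Z_Q|\leq\delta^{-C}K^{-1/2}\T,\qquad|\nabla W|\leq\delta^{-C}\T .
\end{equation}
Set $h_1=h+W$ and $V_1=V+S[h]-S[h_1]$. By \eqref{T2},
\[
|V_1-V|+\int_0^\infty|\nabla W|^2dt\leq\delta^{-C}v/K .
\]
For $K$ large, this gives the condition number of $V_1$ and $v/2\leq\tr V_1\leq2v$. Together with \eqref{T1} and \eqref{WA}, it also gives \eqref{A4} and the last two bounds of \eqref{A3}.

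We now estimate the force. On $Q$ we have $\T\leq A^Cf/E$ by \eqref{T2}, and the oscillations of $\nabla h$ and $F[h]$ are at most $A^CE/K$ and $A^Cf/K$. Since $F$ is quadratic in the gradient, it follows that $|F[h_1]|\leq A^C\delta^{-2}f$ on $Q$, and that
\[
\Big|F[h_1]-\tfrac12B\re\tfrac{1+\omega}{1-\omega}\,e\Big|\leq\delta^{-C}K^{-1/2}f\qquad\text{on }\{\chi_Q=1\}.
\]
The square root of the Poisson kernel has mean at most $C\delta^{1/4}$ on $|\omega|=e^{-\delta}$, and $|Q\cap\{\chi_Q\neq1\}|\leq4\delta^2|Q|$. Therefore
\[
\int_Q|F[h_1]|^{1/2}\leq\big(A^C\delta^{1/4}+\delta^{-C}K^{-1/4}\big)\int_Q\sqrt f\leq\sqrt\eta\int_Q\sqrt f .
\]
We set $f_1=|F[h_1]|+\eta f$, which completes \eqref{A3}.

Now $\delta$ and $K$ are fixed. Interior estimates for $W$ and \eqref{T2} give $|\nabla^jV_1|\leq\eta^{-C}v\rho^{-j}$ for $j\leq2$. Thus $\eta f\leq f_1\leq\eta^{-C}f$ and $|\nabla f_1|\leq\eta^{-C}f_1/\rho$. Also $E\leq\eta^{-C}E_1$, since $|\nabla W|\leq\eta^{-C}\sqrt f$ on $U$. In particular \eqref{A1} and \eqref{A2} hold for $K_1$ large.

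It remains to check the gauge. On the ball $|X-z|\leq K_1^{-1/4}\rho(z)$ we have $|\nabla^2h_1|\leq\eta^{-C}E_1(z)/\rho(z)$. So on this ball $|\nabla h_1|\leq2E_1(z)$, and $f_1$, $\rho_1$ vary by a factor at most $2$. This gives (G1)--(G3) there. Outside the ball, we start from the inequalities for $(\rho,f)$, use \eqref{T3} for $W$, and apply \eqref{far}. We obtain (G1)--(G3) with constant $\eta^{-C}K_1\cdot K_1^{-3/2}\leq1$.
\end{proof}

\section{Second step: replacing the stress by a truss}

In Sections 5 and 6, $\lesssim$ and $\approx$ allow factors $\kappa^C$, with $C$ independent of $N$ and $\eta$. A function is $O_\ell(a)$ if its derivatives of order $k=0,1,2$ are $\lesssim a\ell^{-k}$. We use a small parameter $\sigma$, which will be a negative power of $\kappa$, and we assume $\eta\leq\sigma^2$. \emph{Until $\sigma$ is fixed, implicit constants do not depend on it.} We fix a smooth even function $0\leq\psi\leq1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$.

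Recall that $\cof D^2\Theta$ is divergence-free for every distribution $\Theta$ on $\R^2$. If $\Theta$ is convex and piecewise affine, it is a positive stress carried by the edges. The following lemma is proved in the Appendix.

\begin{lemma}\label{mesh}
There is a finite set $\mathcal D$ of directions with the following property. Let $O\subset\R^2$ be bounded, open and convex, let $\sigma\leq c$, $a=\sigma\dist(\cdot,\partial O)$, and let $|D^2\Phi-I|\leq c$ in $O$. Then $O$ has a locally finite triangulation with edges parallel to directions of $\mathcal D$ and of length between $ca$ and $Ca$. Moreover there is a convex function $P$, affine on each triangle and with a nonzero gradient jump across each edge, such that $|P-\Phi|+a|\nabla(P-\Phi)|\leq Ca^2$.
\end{lemma}

\subsection{The triangulation}
Let $Q$ be a Whitney square of $\sigma\rho_1$, and put $\nu_Q=\tr V_1(x_Q)$, $g_Q=g_1(x_Q)$. Subtract $(\dive V_1(x_Q)\cdot(x-x_Q))I$ from the first order Taylor polynomial of $V_1$ at $x_Q$. The result is symmetric and divergence-free, so it equals $\cof D^2\Phi$ for a cubic polynomial $\Phi$. By \eqref{A1},
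\begin{equation}\label{cubic}
V_1-\cof D^2\Phi=O_{\ell_Q}(f_1\ell_Q),\qquad|D^2\Phi-\cof V_1(x_Q)|\leq C\sigma\nu_Q\qquad\text{in }Q.
\end{equation}

Choose a matrix $M$ with $M^TM=\cof V_1(x_Q)/\nu_Q$. We may compose it with a rotation, so we can assume that $M\nabla_xh_1(x_Q)$ is zero or makes an angle at least $c$ with every direction of $\mathcal D$. We apply Lemma \ref{mesh} to $\Phi/\nu_Q$ in the variable $Mx$, and return to $x$.

Let $\delta(x)$ be a smooth function on $Q$ with $\frac14\dist(x,\partial Q)\leq\delta\leq\dist(x,\partial Q)$ and $|\nabla^j\delta|\leq C\delta^{1-j}$. We have obtained a triangulation of $Q$, with edge lengths $\ell_e\approx\sigma\delta$ and angles $\gtrsim1$, and a convex piecewise affine function $P$ such that
\[
|\nabla^j(P-\Phi)|\lesssim\nu_Q(\sigma\delta)^{2-j}\quad\text{in each triangle}.
\]
To each edge $e$ we attach orthonormal coordinates $(s,y)$ in which $e=(0,\ell_e)\times\{0\}$. Near $e$, $P$ is the sum of an affine function and $\frac12m_e|y|$, where $0<m_e\lesssim\nu_Q\ell_e$.

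The map $M$ distorts sines of angles by a factor at most $\sqrt{2\kappa}$. Hence
\begin{equation}\label{angle}
|\nabla_xh_1(x_Q)|\leq C\sqrt\kappa\,|\partial_yh_1(x_Q)|\qquad\text{for every edge.}
\end{equation}

\subsection{The bars and the new scale}
Let $\delta_Q=\sigma^{-1}(g_Q/\nu_Q)^2$. By \eqref{A2}, $\delta_Q\leq C\sigma^2\ell_Q$. Fix a smooth nonincreasing function $\vartheta$ with $\vartheta=1$ on $[0,1]$ and $\vartheta(a)=a^{-1/2}$ for $a\geq2$. Put
\[
\chi=1-\vartheta(\delta/\delta_Q),\qquad\bar v=g_Q\big(\sigma(\delta+\delta_Q)\big)^{-1/2}.
\]
Then $\chi\in C_c^\infty(Q)$, $(1-\chi)\nu_Q\approx\bar v$, and $|\nabla^j\chi|\leq C(1-\chi)\delta^{-j}$ for $j\geq1$. We call \emph{bars} the finitely many edges which meet $\supp\chi$, and \emph{nodes} their endpoints. On the bars $\delta\geq\delta_Q/2$. The \emph{load} of a bar is $m(s)=m_e\chi(s,0)$. It satisfies
\begin{equation}\label{load}
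0\leq m\lesssim\nu_Q\ell_e,\qquad|m^{(j)}|\lesssim\sigma g_Q\ell_e^{1/2-j}\quad(j\geq1).
\end{equation}

Let $\mathcal N$ be the set of nodes of all the squares, and define
\[
\rho_2(x)=\min\Big\{\dist(x,\mathcal N),\ \sigma\inf_Q\big(\dist(x,\partial Q)+\delta_Q\big)\Big\},\qquad f_2=f_1(\rho_1/\rho_2)^{3/2}.
\]
Thus $g_2=g_1$, and $(\rho_2,f_2)$ is a $C$-gauge for $h_1$ by Lemma \ref{gauge}. The numbers $\delta_Q$ of nearby squares are comparable, so in $Q$ we have $\rho_2\approx\min\{\dist(\cdot,\mathcal N\cap Q),\sigma(\delta+\delta_Q)\}$. Integrating over each triangle, we find
\begin{equation}\label{integrals}
\int_Q\rho_2^{-a}+\sum_{e\subset Q}\ell_e^{2-a}\lesssim\int_Q(\sigma\delta)^{-a}\lesssim\sigma^{-2}|Q|\,\rho_1(x_Q)^{-a},\qquad a=\tfrac14,\tfrac12,\tfrac34.
\end{equation}

For each bar let $r(s)=\kappa^{-C}s(\ell_e-s)/\ell_e$. The \emph{tube} of $e$ is $\{0<s<\ell_e,\ y^2+t^2<r(s)^2\}$, and its trace on $\{t=0\}$ is the \emph{lens} of $e$. We take the exponent so large that the tubes of radius $2r$ are disjoint and lie over the adjacent triangles. In a lens, $\rho_2\approx r$.

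\subsection{The Airy function}
For $z\in\mathcal N\cap Q$ let $a_z=\kappa^{-C}\sigma\delta(z)$, so that the discs $B(z,a_z)$ are disjoint. With $\gamma=\kappa^{-C}$ small, set
\begin{multline*}
\Theta_Q=\chi\,(P-\Phi)-\sum_e\tfrac12m_e\big(\chi(s,y)-\chi(s,0)\big)|y|\,\psi(y/r)\\
+\gamma g_Q\sum_z|x-z|^{3/2}\psi(|x-z|/a_z),
\end{multline*}
where the term of index $e$ is extended by zero outside its lens.

\begin{lemma}\label{second}
The function $\Theta_Q$ is Lipschitz, has compact support in $Q$, and is smooth off the closed bars. Near each open bar, $\Theta_Q-\frac12m(s)|y|$ is smooth. Off the closed bars, the matrix $V_2=V_1+\sum_Q\cof D^2\Theta_Q$ is positive definite with condition number at most $C\kappa$, and
\[
\tr V_2\approx v_2,\qquad V_2=O_{\rho_2}(v_2).
\]
\end{lemma}

\begin{proof}
The first assertions follow from the definition. By \eqref{cubic} and the bounds for $\chi$ and $P-\Phi$, the first two terms of $\Theta_Q$ change $V_1$, off the bars, into $(1-\chi)V_1+O_{\rho_2}(\sigma\bar v)$. Here we used $f_1\ell_Q\leq C\sigma\bar v$ and $m_e|\nabla\chi|\lesssim\sigma\bar v$. In $B(z,a_z/2)$ the last term adds a positive matrix with eigenvalues $\frac32$ and $\frac34$ times $\gamma g_Q|x-z|^{-1/2}$. Elsewhere it adds $O_{\rho_2}(\gamma\bar v)$. The eigenvalues of $(1-\chi)V_1$ lie between $c\bar v/\kappa$ and $C\bar v$. So the errors are absorbed if we fix $\gamma$ small and then take $\sigma$ small.
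\end{proof}

\section{Third step: replacing the bars by vortex lines}

Up to the last subsection we drop the index of the gauge $(\rho_2,f_2)$. Thus $\rho,f,v,g,E,\T$ refer to it and to $h_1$.

\subsection{The profile}
On a bar $e\subset Q$ define the following functions of $s$:
\begin{gather*}
\alpha=\partial_sh_1(s,0,0),\qquad\zeta=(\partial_yh_1-i\partial_th_1)(s,0,0),\qquad b^2=\sigma g_Q\sqrt r,\\
\frac1{R^2}=\frac1{r^2}+\frac{|\zeta|^2}{b^2},\qquad L=\frac{2m}{\pi c_1^2b^2},\qquad\e=Re^{-L}.
\end{gather*}
The absolute constant $c_1$, and $c_2$ below, will be fixed in Claim \ref{profile}. We have $\e\leq R\leq r$ and $b^2/r\approx\sigma v$. Since $r\leq\sigma\rho_1$, we also have $f_1\leq Cb^2/r^2$.

On $Q$ the oscillation of $\nabla h_1$ is at most $C\sigma E_1(x_Q)$. So \eqref{angle} gives $E_1(x_Q)\leq C\sqrt\kappa\,|\zeta|+C\sqrt{f_1}\leq C\sqrt\kappa\,b/R$. With \eqref{A1} we obtain
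\begin{equation}\label{ambient}
|\alpha|\leq C\sqrt\kappa\,\frac bR,\qquad|\alpha\im\zeta|+|\im\zeta^2|\leq C\frac{b^2}{r^2},\qquad|\nabla^jh_1|\lesssim\frac bR\,r^{1-j}\ \text{ in the tube}.
\end{equation}
In particular $E\lesssim\sigma^{-1/2}b/R$ on the bar, and therefore
\begin{equation}\label{amplitude}
bR/r^2\lesssim\sqrt\sigma\,f/E .
\end{equation}
By \eqref{ambient} and \eqref{load}, the $j$-th derivatives of $\log b$, $\log r$ and $\log R$ are $\lesssim r^{-j}$, and
\begin{equation}\label{eps}
|L^{(j)}|\lesssim(1+L)r^{-j},\qquad|\e^{(j)}|\lesssim\e(1+L)^jr^{-j}.
\end{equation}

Put $p=t-iy$ and $d=(|p|^2+\e^2)^{1/2}$. The final scale is
\[
\rho'(x)=\tfrac14\min\Big\{\rho(x),\ \inf_{e,s}\big(|x-(s,0)|+\e(s)\big)\Big\}.
\]
By \eqref{eps}, $|\e'|\lesssim1$. So for $t\geq0$ we have $\rho'(X)\approx d$ in the tubes, and $\rho'(X)\approx\rho(X)$ outside the tubes of radius $r/2$. In $D_{\rho'}\cap\{0<s<\ell_e\}$ we have $t>-\frac14(|y|+\e)$, so $p+a$ avoids $(-\infty,0]$ and $|p+a|\approx|p|+a$ for all $a\geq\e$. On this set we define
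\begin{gather*}
\phi_{a,a'}(p)=\frac1{p+a}+\frac1{\sqrt{a'(p+a)}},\qquad G=G_1+G_2,\\
G_1=c_1b\,\phi_{\e,R}(p)\Big(1+\frac pR\Big)^{-21},\qquad
G_2=-c_2\bar\zeta R^2\,\partial_p\Big[\phi_{R,r}(p)\Big(1+\frac pr\Big)^{-21}\Big].
\end{gather*}
The term $G_1$ is the vortex, and $G_2$ is the dipole through which the ambient field confines it.

Let $J=J_1+J_2$, where $J_i(p)=\int_0^\infty G_i(p+t')\,dt'$, and put $\widetilde W_e=\im J$. For fixed $s$ this function is harmonic in $(y,t)$, and $\partial_y\widetilde W_e-i\partial_t\widetilde W_e=G$. We write $\vec G=(0,\re G,-\im G)$. Since $(\e/d)(1+L)^j\leq C(R/d)^{1/8}$, differentiating the formulas gives
\begin{equation}\label{symbol}
\begin{split}
|G|&\lesssim\frac{bR}{d(d+R)}\Big(1+\frac dr\Big)^{-19},\\
|\partial_s^j\partial_p^kJ|&\lesssim r^{-j}d^{-k}\frac{bR}{d+R}\Big(1+\frac Rd\Big)^{1/8}\Big(1+\frac dr\Big)^{-19}.
\end{split}
\end{equation}

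\subsection{The harmonic perturbation and its stress}
Take a dyadic Whitney partition of unity $(\varphi_i)$ of $(0,\ell_e)$, and points $z_i\in e$ in the supports. We have $\Delta(\varphi_i\widetilde W_e)=\partial_s^2(\varphi_i\widetilde W_e)$. By \eqref{symbol}, Lemma \ref{newton} applies to this function, extended by zero outside $D_{\rho'}$, with
\[
k\approx\frac{bR}{r^2}\Big(1+\frac rd\Big)\mathbf 1_{\{s\in\supp\varphi_i\}}.
\]
Then $k^*\lesssim(bR/r^2)(z_i)$, except at the points of the tube with $|X-z_i|\lesssim r(z_i)$, where there is an additional factor $\log(2+r/d)$. Let $Z_{e,i}$ be the solutions, and set
\[
W=\sum_{e,i}(\varphi_i\widetilde W_e-Z_{e,i}),\qquad h'=h_1+W .
\]
The function $h'$ is harmonic in $D_{\rho'}$.

\begin{claim}\label{field}
For $t\geq0$,
\begin{align}
\nabla W&=O_{\rho(X)}(\sqrt\sigma\,\T)&&\text{outside the tubes},\label{out}\\
\nabla W&=\vec G+O_d\Big(\frac{bR}{r(d+R)}\Big(\frac rd\Big)^{1/8}+\sqrt\sigma\,\T\Big)&&\text{in the tube of }e.\label{in}
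\end{align}
The bounds of order zero hold in all of $D_{\rho'}$.
\end{claim}

\begin{proof}
By \eqref{sum}, \eqref{amplitude} and \eqref{symbol}, $|\nabla W|\lesssim\sqrt\sigma\T$ outside the tubes of radius $r/2$. For the same reasons, in the tube of radius $2r$ around $e$,
\[
|\nabla(W-\widetilde W_e)|\lesssim\frac{bR}{r^2}\log\Big(2+\frac rd\Big)+\sqrt\sigma\,\T .
\]
Higher derivatives are bounded by interior estimates for the equations $\Delta W=0$ and $\Delta(W-\widetilde W_e)=-\partial_s^2\widetilde W_e$, on balls of radius $\approx\rho'(X)$. Finally $\nabla\widetilde W_e-\vec G=(\partial_s\widetilde W_e,0,0)$ is bounded by \eqref{symbol}.
\end{proof}

In the formulas for stresses below, $d$ and $J$ are evaluated at $t=0$. In the lens of $e$ we define the weight $w$ and the error size $\mathcal E$ by
\[
w=b^2\Big(\frac1{\sqrt{rd}}+\frac R{\sqrt d\,(d+R)^{3/2}}+\frac\e{d^2}\Big),\qquad\mathcal E=\sqrt\sigma\,v+\frac{b^2}r\Big(\frac rd\Big)^{1/8}.
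\]
Note that $cb^2/r\leq w\leq Cb^2/d$. Since $\frac{b^2}r(r/d)^{1/4}\leq(wb^2/r)^{1/2}\lesssim(\sigma vw)^{1/2}$,
\begin{equation}\label{err}
\mathcal E\lesssim\sqrt\sigma\,(v+w).
\end{equation}

\begin{claim}\label{stress}
Outside the lenses, $S[h']-S[h_1]=O_\rho(\sqrt\sigma v)$. In a lens, in the frame $(s,y)$,
\[
S[h']-S[h_1]=\begin{pmatrix}\re(\bar\zeta J)+\frac12\int_0^\infty|G|^2dt&-\alpha\re J\\[3pt]-\alpha\re J&-\re\big(\zeta J+\frac12\int_0^\infty G^2dt\big)\end{pmatrix}+O_d(\mathcal E).
\]
\end{claim}

\begin{proof}
The first assertion follows from \eqref{out} and \eqref{T2}. The matrix in the second is what one gets on replacing, in the integrand, $\nabla h_1$ by its value at $(s,0,0)$ and $\nabla W$ by $\vec G$.

Above the tube, the true integrand is $O_r(\sqrt\sigma g\rho(X)^{-3/2})$ and the modified one is $O_r(b^2/d^2)$. These contribute $O_r(\sqrt\sigma v+b^2/r)$.

In the tube we have
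\[
\nabla h_1+\vec G=O_d\Big(\frac{b(d+R)}{Rd}\Big),\qquad\nabla h_1-\nabla h_1(s,0,0)=O_d\Big(\frac{bd}{Rr}\Big),\qquad\sqrt\sigma\,\T\lesssim\frac br .
\]
We use \eqref{in} and \eqref{symbol}, and we bound the product of $\T$ and $\nabla h_1$ by \eqref{T2}. The two integrands then differ by $O_d\big(\frac{b^2}{rd}(r/d)^{1/8}+\sqrt\sigma f\big)$. The integral of this over $0<t<r$ is $O_d(\mathcal E)$.
\end{proof}

The only large entry of this matrix is the first one. Its main part is
\[
\tau_0=\frac{c_1^2b^2}2\int_\e^R\frac{dt}{y^2+t^2},\qquad\text{which satisfies}\qquad\int_\R\tau_0\,dy=m(s).
\]

\begin{claim}\label{profile}
One can fix $c_1,c_2$ so that, in every lens,
\begin{gather*}
cw-C\frac{b^2}r\leq\re\Big(\zeta J+\frac12\int_0^\infty G^2dt\Big)\leq Cw,\qquad|\alpha\re J|\leq C\sqrt\kappa\,w,\\
|\re(\bar\zeta J)|+\Big|\frac12\int_0^\infty|G|^2dt-\tau_0\Big|\leq Cw .
\end{gather*}
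Each of the four quantities estimated here is also $O_d(w)$.
\end{claim}

\begin{proof}
Fix $s$ and choose units in which $b=R=1$. Then $r\geq1$ and $|\zeta|^2=1-r^{-2}$. In this proof $O(\cdot)$ has absolute constants, independent of $c_1\leq c_2\leq1$. For $t=0$ and $|y|\leq r$,
\[
J_2=c_2\bar\zeta\,\phi_{1,r}+O(1/r),
\]
and $\re\phi_{1,r}$ is comparable to $w_0:=(1+y^2)^{-1}+(r(1+|y|))^{-1/2}$. Therefore $\re(\zeta J_2)=c_2\re\phi_{1,r}+O(1/r)$. In $\alpha\re J_2$ and $\re(\bar\zeta J_2)$, the bounded function $\im\phi_{1,r}$ is multiplied by $\alpha\im\zeta$ or by $\im\zeta^2$, which are $O(r^{-2})$ by \eqref{ambient}. So these two quantities are $O(\sqrt\kappa\,w_0)$ and $O(w_0)$.

If $|y|\geq1$, then $w$ is comparable to $w_0$, and
\[
J_1=O(c_1y^{-2}),\qquad\int_0^\infty|G|^2dt=O(c_2^2y^{-2}),\qquad\tau_0=O(y^{-2}).
\]
The inequalities follow when $c_2$ and $c_1/c_2$ are small.

If $|y|\leq1$, then $w_0$ is comparable to $1$ and $w$ to $\e d^{-2}+d^{-1/2}$. We have
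\begin{gather*}
|J_1|+\int_0^\infty|G_1G_2|\,dt=O\Big(c_1\log\frac4d\Big),\qquad\int_0^\infty|G_2|^2dt=O(c_2^2),\\
\int_0^\infty G_1^2\,dt=c_1^2\Big(\frac1{\e-iy}+\frac4{\sqrt{\e-iy}}+O\Big(\log\frac4d\Big)\Big).
\end{gather*}
The real part of the two explicit terms is comparable to $w$. Hence the first quantity of the claim is at most $Cw$, and at least
\[
cc_2-Cc_2^2+cc_1^2w-Cc_1\log(4/d)-C/r .
\]
By Young's inequality, $Cc_1\log(4/d)\leq Cc_1w^{1/4}\leq\frac c2c_1^2w+Cc_1^{2/3}$. So the lower bound holds if we fix $c_2$ small and then $c_1$ small. The remaining bounds follow from the estimate of $J_1$ and from $G=c_1(p+\e)^{-1}+O(|p+\e|^{-1/2})$ for $t\leq1$.

All these expansions can be differentiated in $y$, each derivative costing a factor $C/d$. A derivative of order $k$ which contains $\partial_s$ is $\lesssim b^2r^{-1}(r/d)^{1/8}d^{-k}\lesssim wd^{-k}$, directly from \eqref{symbol}. (For $\partial_sG\,\partial_sG$ the exponent $\frac18$ becomes $\frac14$, which is also enough.)
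\end{proof}

\subsection{The new stress}
We now spread the load of each bar over its lens. Let $\Lambda$ be a large absolute constant and put
\[
\tau=\Big(\tau_0+\Lambda\kappa w+\frac{\beta(s)}r\Big)\psi(y/r),\qquad\Psi_e(s,y)=\int_{|y|}^\infty(y'-|y|)\,\tau(s,y')\,dy',
\]
where $\beta$ is determined by $\int_\R\tau\,dy=m(s)$. Then $\Psi_e$ vanishes outside the lens. The function $\Psi_e+\frac12m|y|$ is smooth across the bar, and its second derivative in $y$ is $\tau$.

We have $|\beta^{(j)}|\lesssim b^2r^{-j}$. Indeed, $\beta$ is a combination of $\int\tau_0(1-\psi)\,dy$ and $\int w\psi\,dy$. For the last term of $w$ we use $\int_\R\e d^{-2}dy=\pi$ to replace $\psi$ by $1-\psi$. After that one can differentiate under the integrals as in \eqref{symbol}. It follows that $|\partial_s^j\partial_y^k\tau|\lesssim b^2(r/d)^{1/8}r^{-j}d^{-1-k}$. Integrating in $y$, we find that $\Psi_e$ is Lipschitz and that, off the bar,
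\begin{equation}\label{Psi}
\cof D^2\Psi_e=\begin{pmatrix}\tau&0\\0&0\end{pmatrix}+O_d(\mathcal E).
\end{equation}

By Lemma \ref{second}, $\Xi_Q=\Theta_Q+\sum_{e\subset Q}\Psi_e$ is smooth off the nodes. On $U'$ we define
\begin{equation}\label{Vprime}
V'=V_1+S[h_1]-S[h']+\sum_Q\cof D^2\Xi_Q .
\end{equation}
Where $|y|\leq r/2$, Claims \ref{stress} and \ref{profile} and \eqref{Psi} give $V'=V_2+\mathcal M+O_d(\mathcal E)$, with $\mathcal M=O_d(w)$ and
\[
|\mathcal M_{ss}-\Lambda\kappa w|\leq Cw,\qquad|\mathcal M_{sy}|\leq C\sqrt\kappa\,w,\qquad cw\leq\mathcal M_{yy}\leq Cw .
\]
For $\Lambda$ large, the eigenvalues of $\mathcal M$ lie in $[cw,C\kappa w]$. Everywhere else $V'=V_2+O_\rho(\sqrt\sigma v)$.

We now fix $\sigma=\kappa^{-C}$ so small that, by \eqref{err} and Lemma \ref{second}, the errors are less than half the smallest eigenvalue. From here on $\sigma$ is absorbed in the implicit constants. We conclude that $V'$ is positive definite with condition number at most $C\kappa$, and that $v'=\tr V'$ satisfies
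\begin{equation}\label{vprime}
V'=O_{\rho'}(v'),\qquad v'\approx w\ \text{ in the lenses},\qquad v'\approx v\ \text{ elsewhere}.
\end{equation}

\begin{claim}\label{newgauge}
With $f'=v'/\rho'$, the pair $(\rho',f')$ is a $\kappa^C$-gauge for $h'$.
\end{claim}

\begin{proof}
In a lens we have $b\approx\rho\sqrt f$, $E\approx b/R$ and
\begin{equation}\label{gprime}
g'\approx b^2\big(r^{-1/2}+R(d+R)^{-3/2}+\e d^{-3/2}\big).
\end{equation}
We first show that on all of $U'$
\begin{equation}\label{compare}
g\lesssim g'\lesssim(\rho/\rho')^{1/2}g,\qquad E\lesssim E',\qquad\rho'\sqrt{f'}\lesssim\rho\sqrt f\lesssim\rho'E'.
\end{equation}
Only the lower bounds for $E'$ in a lens need an argument. There $G_2$ and the error in \eqref{in} are $\lesssim\sqrt{f'}$. If $d\geq R$, the same is true of $G_1$, so $E'\gtrsim E\gtrsim b/d$. If $d\leq R$, then $E\lesssim\sqrt{f'}$ and $|G_1|\approx b/d$, so again $E'\gtrsim E+b/d$. This proves \eqref{compare}. Moreover, by Claim \ref{field},
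\begin{equation}\label{bloch}
\rho'(X)|\nabla W(X)|\lesssim\rho'(X)\T(X)+\rho(x)\sqrt{f(x)}\,\mathbf 1_{\text{tubes}}(X)\qquad\text{in }D_{\rho'}.
\end{equation}

Let $a=\kappa^{-C}$ be small. For $|X-z|\geq a\rho(z)$, the inequalities (G1)--(G3) follow from those for $(\rho,f)$, together with \eqref{T3}, \eqref{compare}, \eqref{bloch} and \eqref{far}. Indeed, we lose at most one factor $\rho(z)/\rho'(z)$ and we gain two.

For $|X-z|\leq a\rho(z)$ we have $|\nabla h_1(X)|+\T(X)\lesssim E(z)$ and $\rho'(X)\leq2\jb X'_z\rho'(z)$. So \eqref{compare} and \eqref{bloch} give (G2) and (G3). Inequality (G1) is clear unless $z$ lies in the part $|y|\leq r/2$ of a lens. In that case $x$ lies in the same lens, $b,r,R$ are comparable at $x$ and $z$, and $d(x)\lesssim\jb x'_zd(z)$. This handles the first two terms of \eqref{gprime}. It handles the third if $|x-z|\leq ar/(1+L)$, since then $\e$ is comparable at $x$ and $z$ by \eqref{eps}. Otherwise $1/d(z)\lesssim\jb x'_z(1+L)/r$. Since $\e(1+L)^{3/2}\leq Cr$, the third term at $z$ is then $\lesssim(\jb x'_z)^{3/2}b^2r^{-1/2}$.
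\end{proof}

\subsection{End of the iteration step}
We restore the index $2$, so that $f,v,g$ again refer to the given subsolution.

\begin{proof}[Proof of Proposition \ref{step}]
The exponents in \eqref{vprime} and Claim \ref{newgauge} do not depend on $N$. We fix $N$ larger than all of them.

Across a lens, $\int\sqrt{w/d}\,dy\leq Cb\lesssim r\sqrt{f_2}$ and $\int w\,dy\leq Cb^2\lesssim rv_2$. With \eqref{integrals}, \eqref{A2} and \eqref{A3} this gives
\[
\int\sqrt{f'}\lesssim\int\sqrt{f_2}\lesssim\int\sqrt{f_1}\leq2\sqrt\eta\int\sqrt f,\qquad\int v'\lesssim\int v_2\lesssim\int f_1\rho_1\leq2\eta\int v .
\]
So 1) holds when $\eta$ is a sufficiently negative absolute power of $\kappa$, as we now assume.

By Claim \ref{field}, \eqref{symbol} and \eqref{T1},
\[
\|W\|_*\lesssim\int\sqrt{f_2}+\sum_e\int_eb(1+L)\,ds\lesssim\int\sqrt{f_2}+\sum_e\int_e\frac mb\,ds .
\]
By \eqref{load}, \eqref{integrals} and \eqref{A2},
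\[
\sum_{e\subset Q}\int_e\frac mb\,ds\lesssim\frac{\nu_Q}{\sqrt{g_Q}}\sum_{e\subset Q}\ell_e^{7/4}\lesssim\frac{\nu_Q|Q|}{(\rho_1\sqrt{f_1})(x_Q)}\lesssim\eta^{-C}\int_Q\sqrt{f_1}.
\]
Similarly, $\int_0^\infty|\nabla W|^2dt$ is $\lesssim v'+\tau_0$ in the lenses and $\lesssim v'$ elsewhere, and $\sum_{e\subset Q}\int_em\,ds\lesssim\nu_Q|Q|$. Together with \eqref{A3}, this proves 2).

Now \eqref{Vprime} shows that the pointwise Hessians $D^2\Xi_Q$, which have disjoint supports, are summable in $L^1$. Each $\Xi_Q$ is Lipschitz, compactly supported in $Q$ and smooth off finitely many points, so it belongs to $W^{2,1}$. Hence $\cof D^2\Xi_Q$ is divergence-free and has zero integral. It follows that $\dive(S[h']+V')=0$, and $(h',V',\rho')$ is a $C\kappa$-subsolution.

A square $Q_0$ as in 3) is, up to a null set, a union of squares $Q$. This gives the equality of the integrals. Each $Q$ contains a bar on which $m$ is bounded below. On this bar $b^2$ is of order $\sqrt s$ and $\e\leq\exp(-a/\sqrt s)$ as $s\to0$, for some $a>0$. Hence $\iint w^q\,dy\,ds\geq c_q\int b^{2q}\e^{1-q}ds=\infty$ for $q>1$, which proves 3).

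A point $x$ as in 4) is not interior to any $Q$. So $x\in U'$ and $g'(x)\approx g_1(x)\leq2\eta g(x)$. The cone $|x'-x|\leq3t$ misses the tubes, so there $|\nabla W|\lesssim\sqrt{g_1(x)}\,t^{-3/4}$ by \eqref{out} and \eqref{T1}. With \eqref{A4}, this proves 4).
\end{proof}

\section{Construction of the counterexamples}

We start from a function with a strict maximum at the origin; this is needed only for Theorem \ref{thm3}. Let $\rho_0=\frac14\dist(\cdot,\Z^2)$, $\mathcal P(X)=t|X|^{-3}$ and
\[
h_0(x,t)=\sum_{k\in\Z^2}\int_0^1\lambda^{5/4}\mathcal P(x-k,t+\lambda)\,d\lambda-\text{const},\qquad h_0(0)=0 .
\]
This function is harmonic in $D_{\rho_0}$, with $|\nabla h_0|\leq C\rho_0(X)^{-3/4}$. Near $0$ it differs by $O(|X|)$ from $\int_0^\infty\lambda^{5/4}(\mathcal P(x,t+\lambda)-\lambda^{-2})\,d\lambda$. This integral is homogeneous of degree $\frac14$, and negative for $t\geq0$, $X\neq0$. Hence
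\begin{equation}\label{cusp}
h_0(X)\leq-c|X|^{1/4}\qquad\text{for }t\geq0\text{ and }|X|\text{ small}.
\end{equation}
We have $|\nabla^jS[h_0]|\leq C\rho_0^{-1/2-j}$. Let $\phi$ be periodic, smooth off $\Z^2$ and equal to $|x|^{3/2}$ near $0$. For $C_1$ large and $C_2$ larger, the eigenvalues of
\[
V_0=C_1\cof D^2\phi+C_2I-S[h_0]
\]
are comparable to $\rho_0^{-1/2}$. So $g_0$ is comparable to $1$, and $(h_0,V_0,\rho_0)$ is a $\kappa_0$-subsolution for every large $\kappa_0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{step} gives $\kappa_k$-subsolutions $(h_k,V_k,\rho_k)$, where $\kappa_k=C^k\kappa_0$ with $C\geq2$. (Indices now count iterations.) By 1) and 2),
\[
\|h_{k+1}-h_k\|_*+\|\nabla(h_{k+1}-h_k)\|_{L^2}^2+\int v_k\leq\frac{\kappa_k^C}{\kappa_0\kappa_1\cdots\kappa_{k-1}},
\]
and the right side decays faster than any geometric sequence. So $h_k$ converges to a function $h$, harmonic in $\{t>0\}$, with $\nabla h\in L^2$ and $\|h\|_*<\infty$. Moreover $S[h_k]+V_k\to S[h]$ in $L^1$, so $\dive S[h]=0$. We extend $h$ evenly. By Lemma \ref{reflect} it satisfies \eqref{hyp}, and $\mu$ has a locally integrable density on $\Pi=\{t=0\}$.

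Let $B'$ be a disc in $\Pi$ and let $q>1$. Take $k$ so large that $\sup\rho_{k-1}$ is much smaller than the radius of $B'$. By 3), $v_k^q$ is not integrable on the concentric disc of half the radius. Let $Q_0$ be a Whitney square of $\rho_k/3$. Applying 3) at all later steps, we get
\[
\int_{Q_0}\tr S[h]=\int_{Q_0}\tr(S[h_k]+V_k)\geq\int_{Q_0}v_k .
\]
On $Q_0$ the function $v_k$ varies by a factor which depends only on $k$. So Jensen's inequality gives $\int_{Q_0}v_k^q\leq C_{k,q}\int_{Q_0}(\tr S[h])^q$. Summing over $Q_0$, we find that $\int_0^\infty(\partial_th)^2dt$ is not in $L^q(B')$. Hence $\nabla h\notin L^{2q}(B'\times(0,a))$ for every $a>0$. In particular $\supp\mu=\Pi$.

Suppose that $h$ is $C^{0,\gamma}$ near a point of $\Pi$, with $0<\gamma<1$. Then near this point $|\nabla h|\leq\min(h^*(x),C_h|t|^{\gamma-1})$, where $h^*=\sup_t|\nabla h|\in L^1$. For $q=1+\frac1{1-\gamma}>2$, the integral of $|\nabla h|^q$ in $t$ is then bounded by a multiple of $h^*$. This contradicts what we have just proved.
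\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We fold the previous function along infinitely many level sets. Let $K_\varrho=(-\varrho,\varrho)^3$, with $\varrho$ a small power of $2$. Property 4) applies at every step to the points of $\partial[-\varrho,\varrho]^2$ and to the points $(x_1,0)$ with $0<x_1<1$. Summing over $k$, we obtain
\[
|\nabla(h-h_0)|\leq C\kappa_0^{-1}t^{-3/4}
\]
in the cone $\{|x|<3t\}$ and on $\partial K_\varrho\cap\{t>0\}$. So, after adding a constant, $h$ tends to $0$ at the vertex of the cone, and $|h-h_0|\leq C\kappa_0^{-1}\varrho^{1/4}$ on $\partial K_\varrho\cap\{t>0\}$. If $\kappa_0$ is large, \eqref{cusp} gives $h\leq-2c_0\varrho^{1/4}$ on $\partial K_\varrho\setminus\Pi$, for some $c_0>0$.

For a decreasing sequence $\varrho_j\to0$ put $a_j=-c_0\varrho_j^{1/4}$ and $u_j=(h-a_j)_+\mathbf 1_{K_{\varrho_j}}\in H^1_0(K_{\varrho_j})$. Let $\beta(u)=\min(u/\e,1)$. Testing $\Delta h=\mu$ with $\varphi\beta(u_j)$ gives
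\[
\int\beta(u_j)\nabla u_j\cdot\nabla\varphi=-\int\varphi\beta(u_j)\,d\mu-\int\varphi\beta'(u_j)|\nabla u_j|^2 .
\]
The choice $\varphi=1$ shows that $\int\beta'(u_j)|\nabla u_j|^2\leq|\mu|(K_{\varrho_j})$. Letting $\e\to0$, we see that $\Delta u_j$ is a measure of mass at most $2|\mu|(K_{\varrho_j})$. We choose $\varrho_j$ so that these masses and the norms $\|u_j\|_{H^1}$ are summable, and we set
\[
\tilde h=h+2\sum_{j\geq1}(-1)^ju_j .
\]
The sets $\{u_j>0\}$ are nested, so $\nabla\tilde h=\pm\nabla h$ a.e. Hence $T_{\tilde h}=T_h$, and $\tilde h$ satisfies \eqref{hyp}.

Near a point of $\{h=a_j\}\cap K_{\varrho_j}\setminus\Pi$, the function $\tilde h$ equals a constant $\pm|h-a_j|$. So this point belongs to $\supp\Delta\tilde h$. By the intermediate value theorem, every ray from $0$ inside the cone meets each of these level sets. A real-analytic function in $B$ which vanishes on $\supp\Delta\tilde h$ therefore has zeros accumulating at $0$ on each such ray. It vanishes on the cone, and hence identically.
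\end{proof}

\section{Appendix: Three elementary lemmas}

\begin{proof}[Proof of Lemma \ref{gauge}]
1) Apply (G1) and (G3) with the two points in both orders. Interior estimates on $B(X,\rho(X)/4)$ give, more generally,
\begin{equation}\label{G3j}
\rho(X)^j|\nabla^jh(X)|\lesssim\jb X_z^2\rho(z)E(z).
\end{equation}

2) In both cases the new $g$ is a constant multiple of the old one, so (G1) holds. The left sides of (G2) and (G3) decrease, and $E$ does not. For $|X-z|\geq\rho(z)/2$ we conclude by \eqref{far}. For $|X-z|\leq\rho(z)/2$ we use 1) and $\rho'(X)\leq2\jb X'_z\rho'(z)$.

3) We have $\rho(z)+|X-z|\geq\frac13(\rho(x)+|t|+|x-z|)$. This shows that $\T(x',t)\leq C\T(x,t)$ if $|x'-x|\leq3t$, and that $\T$ varies by a bounded factor on $B(X,\rho(X)/4)$. It also shows that
\begin{equation}\label{kernel}
\int_{\R^2}\rho(z)^{-2-a}\jb X_z^{-3}dz\leq C(\rho(x)+|t|)^{-a},\qquad\tfrac12\leq a\leq1 .
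\end{equation}
By (G1), $\frac fE(z)\leq\sqrt{f(z)}\lesssim\sqrt{g(x)}\jb X_z\rho(z)^{-3/4}$, which gives \eqref{T1}. By \eqref{G3j} and (G1),
\[
\rho(X)^j|\nabla^jh(X)|\tfrac fE(z)\lesssim\jb X_z^2v(z)\lesssim g(x)\jb X_z^4\rho(z)^{-1/2},
\]
which gives \eqref{T2}.

For \eqref{T3}, call the integration variable $z'$. If $\rho(z')+|X-z'|\leq\rho(z)+|X-z|$, then $\jb{z'}_z\leq2\jb X_z$, and (G2) gives $\sqrt{f(z')}\lesssim\jb X_z^2\rho(z)E(z)/\rho(z')$. Otherwise $\jb z_{z'}\leq2\jb X_{z'}$, and (G1) gives $\sqrt{f(z')}\lesssim\sqrt{g(z)}\jb X_{z'}\rho(z')^{-3/4}$. We conclude by \eqref{kernel} and $\rho(X)\leq2\jb X_z\rho(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{newton}]
We may assume $z=0$ and $\ell=1$. The unit ball centered at $(0,0,-3)$ does not meet $D_\rho$. Subtract from $\phi$ a polynomial times the indicator of this ball, so that all moments of order at most $8$ vanish. The coefficients of the polynomial are bounded by $C\inf k^*$. Let $Z$ be the Newtonian potential of the result.

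For bounded $X$ the estimate is immediate. For large $X$, expand the kernel of $\nabla Z$ to order $8$ on $\{|Y|\leq|X|/2\}$. By the vanishing of the moments, this region contributes at most $Ck^*(X)|X|^{-11}$. The region $\{|Y|>|X|/2\}$ contributes at most $Ck^*(X)|X|^{-17}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mesh}]
Let $\mathcal V$ be the set of points $\xi\in O$ which belong to $2^j\Z^2$ for some $j\in\Z$ with $2^j\geq a(\xi)$. On $B(\xi,100a(\xi))$ the function $a$ varies by a factor at most $2$. So in this disc $\mathcal V$ contains a dyadic lattice of step at most $4a(\xi)$, and is contained in one of step at least $a(\xi)/4$. In particular $\mathcal V$ has convex hull $O$, and an open disc which misses $\mathcal V$ and has $\xi$ in its closure has radius at most $10a(\xi)$.

Let $P_0$ be the convex envelope of the restriction of $\frac12|\xi|^2$ to $\mathcal V$. Its maximal domains of affinity are the Delaunay polygons, which are inscribed in such discs. Hence a polygon and its neighbors form one of finitely many configurations, up to translation and dyadic dilation.

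Divide each polygon into triangles by joining its vertices to their barycenter, and lower the value at the barycenter by a small absolute constant times the square of the diameter. By finiteness, the edges have finitely many directions, and the resulting piecewise affine function $P_1$ is convex, with gradient jumps at least $c'a$ across all edges. Let $P$ be $P_1$ plus the piecewise affine interpolant of $\Phi-\frac12|\xi|^2$. The gradient jumps of the interpolant are at most $Cca$, so $P$ has the required properties if $c$ is small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{BW} J. Bourgain, T. Wolff, A remark on gradients of harmonic functions in dimension $\geq3$, \emph{Colloq. Math.} 60/61 (1990).
\bibitem{BJN} E. Bru\`e, R. Jin, Q.-H. Nguyen, Flexibility for the SQG equation with an $L^{4/3+}$ active scalar, arXiv:2608.16641.
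\bibitem{BV} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019).
\bibitem{CKL} X. Cheng, H. Kwon, D. Li, Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations, \emph{Comm. Math. Phys.} 388 (2021).
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).
\bibitem{DHN} G. De Philippis, J. Hirsch, M. Nahon, Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems, arXiv:2609.12180.
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{IKO} T. Iwaniec, L. Kovalev, J. Onninen, Lipschitz regularity for inner-variational equations, \emph{Duke Math. J.} 162 (2013).
\bibitem{Milton} G. W. Milton, The set of forces that ideal trusses, or wire webs, under tension can support, arXiv:1705.00381.
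\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).
\bibitem{Peierls} R. Peierls, The size of a dislocation, \emph{Proc. Phys. Soc.} 52 (1940).
\bibitem{Res} D. Restrepo, On the regularity of stationary solutions to free boundary problems, arXiv:2611.25345.
\bibitem{R16} R. Rodiac, Regularity properties of stationary harmonic functions whose Laplacian is a Radon measure, \emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1504.07457.
\bibitem{R19} R. Rodiac, Description of limiting vorticities for the magnetic 2D Ginzburg--Landau equations, arXiv:1803.02239.
\bibitem{SS} E. Sandier, S. Serfaty, \emph{Vortices in the magnetic Ginzburg--Landau model}, Birkh\"auser, 2007.
\bibitem{TT} H. Tavares, S. Terracini, Regularity of the nodal set of segregated critical configurations under a weak reflection law, \emph{Calc. Var. Partial Differential Equations} 45 (2012).
\bibitem{Wolff} T. Wolff, Counterexamples with harmonic gradients in $\R^3$, in \emph{Essays on Fourier analysis in honor of Elias M. Stein}, Princeton University Press, 1995.
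\end{thebibliography}

\end{document}
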